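# A short proof of the threshold for detecting a botnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random geometric graph with $n$ vertices and edge probability $p$ may hide a botnet: $k$ vertices that choose their neighbors at random, regardless of distance. Bet, Bogerd, Castro and van der Hofstad proved that no test reliably detects the botnet when $npk$ is bounded. They also proved that when $npk\to\infty$ it is detected by the isolated star test and, in the connected regime, by the average distance test.

We give short, self-contained proofs of these three statements under the original assumptions. Both tests are triggered by the same event, namely that one bot has a neighbor in every part of the torus. The original analysis of the second test imports a theorem on graph distances in random geometric graphs. We prove the bound that is needed directly, by surrounding every vertex with a small sphere along which paths can travel.

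## 1 Introduction

In many networks, links join nodes that are close in some hidden space. Fake accounts and hijacked machines need not respect this space, and a group of such nodes is called a *botnet*. Even when their degrees look ordinary, one may hope to notice them because their neighbors are scattered.

Bet, Bogerd, Castro and van der Hofstad [1] turned this into a testing problem. The null model is a random geometric graph on a torus, with $n$ vertices and edge probability $p$. In the alternative, $k$ of the vertices form their edges independently with probability $p$. The main result of [1], its Theorems 1–3, is that detection becomes possible exactly when $npk\to\infty$. One test that achieves this looks for a vertex with many pairwise non-adjacent neighbors. Another, analyzed when the graph is connected, looks for an unusually small average distance.

**Our contribution.** We reprove these three theorems using only elementary probability. No result from the literature is used. There are three simplifications.

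First, one lemma serves both tests. If $npk\to\infty$, some bot is a *hub*: its neighbors come close to every point of the torus. Far-apart neighbors of the hub form a large isolated star, and every vertex can reach the hub quickly. This replaces the sequential exposure, Poisson approximation and case distinction used in [1] for the first test. For the second test it bounds the whole diameter, so the passage from typical to average distances in [1] is not needed.

Second, we give a short proof of the deepest ingredient of [1], which is cited there: in a connected random geometric graph, graph distance is at most linear in torus distance. Draw $4^d$ concentric spheres around a vertex. If each sphere has a gap, then a region as large as a whole neighborhood is empty. Up to a constant factor, this is as unlikely as the vertex being isolated. So every vertex is enclosed by a sphere without gaps, and it can use that sphere to advance in any direction.

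Third, the lower bound follows from a direct coupling, in place of a likelihood ratio and a minimax inequality.

**Related work.** The closest work is [1]. From it we take the kissing number bound, the comparison of graph and torus distances under the null, the use of a bot as a shortcut, and the idea that an isolated botnet cannot be seen. Di Persio, Bet and Outaleb [2] recently analyzed a local clustering test for the same model. It also recovers the botnet exactly, but their guarantee requires $np/\log n\to\infty$.

Linear bounds on graph distance are not new. Ellis, Martin and Yan [4] proved one in the connected regime, and Friedrich, Sauerwald and Stauffer [5] treated the giant component; these are the results invoked in [1]. Sharper bounds in the plane are in [3]. The proof in [4] constructs an empty separating set by unicoherence and excludes it by counting connected sets of cubes. Our spheres replace both steps. We keep the volume argument of [4] that bounds the length of a shortest path in a confined region.

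Enclosing a point by an open circuit is a classical device in percolation [6], and combining greedy progress with detours is familiar from geographic routing [7]. Lemma 3 below is the standard second moment bound for isolated vertices; see [8] for much more.

## 2 Model formulation and results

This section recalls the model of [1] and states the theorems, followed by the three lemmas behind them.

Let $V=\{1,\dots,n\}$. Let $X_1,\dots,X_n$ be independent uniform locations in the torus $\mathrm T^d=\mathbb R^d/\mathbb Z^d$, with its Euclidean distance $D_{\mathrm T}$. Choose $r$ so that a ball of radius $r$ has volume $p$.

Under the null hypothesis, with law $\mathbb P_0$, distinct vertices $i,j$ are adjacent when $D_{\mathrm T}(X_i,X_j)\le r$. Under the alternative, with law $\mathbb P_B$, there is a set $B\subseteq V$ of $k$ *bots*. Pairs disjoint from $B$ follow the geometric rule. Each pair meeting $B$ is an edge with probability $p$, independently of the other such pairs and of the locations. Only the resulting graph $G$ is observed.

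**General assumptions and notation.** As in [1], the dimension $d\ge2$ is fixed, and as $n\to\infty$,
$$p\to0,\qquad np=\Omega(1),\qquad 1\le k=o(n).$$
In particular $r\to0$. We abbreviate "with probability tending to one" to *whp*. Balls are closed.

Put $U=V\setminus B$ and $N=|U|=n-k$. The subgraph $G_U$ induced by $U$ has the same law under $\mathbb P_0$ and $\mathbb P_B$. We write $D_G$ and $D_U$ for graph distance in $G$ and $G_U$. The expected number of isolated vertices of $G_U$ is
$$\mu=N(1-p)^{N-1}.$$

### 2.1 Detecting a botnet

A test $\psi$ maps graphs to $\{0,1\}$, with $1$ meaning rejection of the null. Its risk is
$$R(\psi)=\mathbb P_0(\psi(G)=1)+\max_{|B|=k}\mathbb P_B(\psi(G)=0).$$
A sequence of tests is *asymptotically powerful* if its risk tends to zero.

**Theorem 1.** *If $kp\le1$, every test satisfies $R(\psi)\ge(1-kp)^{2n}$. In particular, if $npk=O(1)$, the risk of every sequence of tests is bounded away from zero as $n\to\infty$.*

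#### 2.1.1 Isolated star test

The kissing number $\kappa_d$ is the largest number of unit vectors in $\mathbb R^d$ with pairwise angles at least $60^\circ$.

**Definition 1.** The *isolated star test* rejects when some vertex has more than $\kappa_d$ pairwise non-adjacent neighbors.

**Theorem 2.** *The isolated star test is asymptotically powerful whenever $npk\to\infty$.*

#### 2.1.2 Average distance test

Let $D_G^{\mathrm{avg}}$ be the mean of $D_G(i,j)$ over all pairs $i<j$ that are joined by a path.

**Definition 2.** For fixed $\varepsilon\in(0,1)$, the *average distance test* rejects when
$$r\,D_G^{\mathrm{avg}}<(1-\varepsilon)\frac{d}{2(d+1)}.$$

**Theorem 3.** *Suppose that $npk\to\infty$ and that $G_U$ is connected whp. Then the average distance test is asymptotically powerful. Moreover, $r\operatorname{diam}(G)\to0$ in $\mathbb P_B$-probability.*

The last assertion is slightly stronger than what is shown in [1], where the diameter is only bounded by $O(1/r)$.

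### 2.2 Hubs and short paths

Call a bot a *$\delta$-hub* if every point of $\mathrm T^d$ is within distance $\delta$ of the location of one of its neighbors in $U$.

**Lemma 1.** *If $npk\to\infty$, then for each fixed $\delta>0$ there is a $\delta$-hub whp under $\mathbb P_B$.*

This is all that Theorem 2 needs. Theorem 3 also uses two facts about the geometric graph $G_U$.

**Lemma 2.** *There is a constant $C=C(d)$ such that, for large $n$, the following holds with probability at least $1-C\mu$. If $G_U$ is connected, then*
$$D_U(u,w)\le C\Bigl(1+\frac{D_{\mathrm T}(X_u,X_w)}{r}\Bigr)\qquad\text{for all }u,w\in U.\tag{1}$$

**Lemma 3.** *If $G_U$ is connected whp, then $\mu\to0$.*

## 3 Discussion

**Attaching the bots.** A bound on the diameter must cover the bots too, and for this we show that every bot has a neighbor in $U$. The corresponding display in the arXiv version of [1] evaluates the probability that at least one bot has such a neighbor. Lemma 3 gives the stronger statement at no extra cost.

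**What is not covered.** This note concerns the detection threshold. We do not revisit the separate results of [1] on identifying the bots and estimating $d$ and $r$. It is conjectured in [1] that the average distance test is powerful as soon as there is a giant component. Our proof does not reach that regime, since it needs a sphere of radius $O(r)$ without gaps around every vertex.

## 4 Proofs

Both tests are invariant under relabeling of the vertices, so we fix one set $B$ throughout. Put $K=4^d$, and take $n$ so large that $(K+2)r\le1/4$. Balls of radius at most $(K+2)r$ are then isometric to Euclidean balls. We use the following packing bound twice, with $s\le K+\frac32$:

**(P)** *A ball of radius $sr$ contains the locations of at most $(2s+1)^d$ pairwise non-adjacent vertices of $U$.*

Indeed, the balls of radius $r/2$ around these locations are disjoint and lie in a ball of radius $(s+\frac12)r$.

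### 4.1 Proof of Theorem 2: One hub gives a large star

Under the null the test never rejects. To see this, take two non-adjacent neighbors of a vertex, and let $x,y\in\mathbb R^d$ be their displacements from it, with $|x|\le|y|\le r$. Then $|x-y|>r$, so
$$2\langle x,y\rangle=|x|^2+|y|^2-|x-y|^2<|x|^2\le|x||y|.$$
Thus $x$ and $y$ are nonzero and make an angle greater than $60^\circ$. There can be at most $\kappa_d$ such directions.

Under the alternative, put $m=\kappa_d+1$ and consider the points $(j/m,0,\dots,0)$, $1\le j\le m$. By Lemma 1, whp some bot has a neighbor in $U$ within distance $1/(4m)$ of each of them. These $m$ neighbors are at mutual distance at least $1/(2m)$, which exceeds $r$ for large $n$. They are pairwise non-adjacent, so the test rejects. ∎

### 4.2 Proof of Theorem 3: One hub gives a small diameter

*The null.* For distinct $u,w\in U$, let $Y_{uw}$ be the largest of the $d$ coordinatewise circular distances between $X_u$ and $X_w$. Given $X_u$, it is the maximum of $d$ independent uniform variables on $[0,\frac12]$. So its mean is $\frac{d}{2(d+1)}$, and its conditional law does not depend on $X_u$. The variables $Y_{uw}$, $u<w$, are therefore pairwise independent. By Chebyshev's inequality, their average tends to $\frac{d}{2(d+1)}$ in probability.

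Every edge has length at most $r$, so $rD_G(u,w)\ge D_{\mathrm T}(X_u,X_w)\ge Y_{uw}$. When $G_U$ is connected, all pairs in $U$ contribute to $D_G^{\mathrm{avg}}$, and hence
$$r\,D_G^{\mathrm{avg}}\ge\binom n2^{-1}\sum_{u<w\text{ in }U}Y_{uw}.$$
Since $N/n\to1$, the right side also tends to $\frac d{2(d+1)}$ in probability. So whp the test does not reject.

*The alternative.* By Lemma 3, $\mu\to0$. Fix $\delta>0$. Whp, (1) holds by Lemma 2, and there is a $\delta$-hub $b$ by Lemma 1. Also, whp every bot has a neighbor in $U$, because this fails with probability at most $k(1-p)^N\le\mu$ once $k\le N$.

On these events, each $u\in U$ is within torus distance $\delta$ of a neighbor of $b$ in $U$. By (1), it is within $C(1+\delta/r)+1$ steps of $b$. A bot needs at most one more step. Thus $G$ is connected and
$$r\,D_G^{\mathrm{avg}}\le r\operatorname{diam}(G)\le2C\delta+(2C+4)r.$$
As $\delta$ is arbitrary and $r\to0$, we get $r\operatorname{diam}(G)\to0$ in probability, and whp the test rejects. ∎

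### 4.3 Proof of Theorem 1: The two graphs may coincide

Build a null graph $G_0$ and an alternative graph $G_B$ from the same locations, using independent coins for the pairs of $G_B$ that meet $B$. If $B$ has no incident edges in either graph, then $G_0=G_B$.

There are at most $nk$ coins. So $B$ has no incident edges in $G_B$ with probability at least $(1-p)^{nk}\ge(1-kp)^n$.

For $G_0$, reveal the locations one at a time, starting with those of $B$. Each avoids the $r$-balls around the previously revealed locations of $B$ with conditional probability at least $1-kp$. So $B$ has no incident edges in $G_0$ with probability at least $(1-kp)^n$.

The first event depends only on the coins and the second only on the locations, so they are independent. When $G_0=G_B$, a test errs on one of the two graphs. Therefore
$$R(\psi)\ge\mathbb P(G_0=G_B)\ge(1-kp)^{2n}.$$
If $npk=O(1)$, then eventually $kp\le\frac12$, and the right side is at least $e^{-4npk}$. ∎

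### 4.4 Proof of Lemma 1: A hub exists

Cut the torus into a fixed number $q$ of congruent cubes of diameter at most $\delta$. By the law of large numbers, whp each cube contains the locations of at least $n/(2q)$ vertices of $U$. Condition on locations with this property.

A given bot has no neighbor among the vertices of $U$ in a given cube with probability at most $e^{-np/(2q)}$. These events are independent over bots and cubes. A bot with a neighbor in every cube is a $\delta$-hub. So the probability that there is no $\delta$-hub is at most $f^k$, where
$$f=1-\bigl(1-e^{-np/(2q)}\bigr)^q\le q\,e^{-np/(2q)}.$$
Since $np=\Omega(1)$, we also have $f\le\theta$ for a constant $\theta<1$. Hence
$$f^k\le\min\bigl\{q\,e^{-np/(2q)},\ \theta^k\bigr\}\to0,$$
because $\max\{np,k\}\ge\sqrt{npk}\to\infty$. ∎

### 4.5 Proof of Lemma 2: Covered spheres give short paths

All vertices in this proof belong to $U$. Call a sphere *covered* if each of its points is within distance $r/2$ of a vertex.

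*Step 1: every vertex is the center of a covered sphere.* Fix $u$ and condition on $X_u$. Consider the $K$ spheres around $X_u$ with radii $2r,3r,\dots,(K+1)r$. Cover each by at most $M$ balls of radius $r/4$ centered on it. By scaling, $M$ can be taken to depend only on $d$.

If a sphere has a point farther than $r/2$ from all vertices, then a small ball containing that point is empty. So if none of the $K$ spheres is covered, we can choose one empty small ball on each. There are at most $M^K$ possible choices. For each choice the $K$ balls are disjoint, since their centers are at least $r$ apart, and their total volume is
$$K\cdot4^{-d}p=p.$$
The other $N-1$ vertices avoid them with probability $(1-p)^{N-1}$. By a union bound over the choices and over $u$, with probability at least $1-M^K\mu$ every vertex is the center of a covered sphere with radius in $[2r,(K+1)r]$.

From now on, assume this event and that $G_U$ is connected. The rest of the proof is deterministic.

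*Step 2: the vertices inside or near the sphere are joined by short paths.* Let $\Sigma$ be such a sphere around $X_u$, with radius $t$. Put
$$W=\{v:D_{\mathrm T}(X_u,X_v)\le t+r/2\},\qquad A=\{v\in W:D_{\mathrm T}(X_u,X_v)\ge t-r/2\}.$$
Thus $A$ is the set of vertices within distance $r/2$ of $\Sigma$. The balls of radius $r/2$ around these vertices cover $\Sigma$, and each of them meets $\Sigma$. Two of the balls intersect only if their centers are adjacent. Since $\Sigma$ is connected for $d\ge2$, the set $A$ induces a connected graph. Otherwise $\Sigma$ would split into two disjoint nonempty closed sets.

Each vertex of $W\setminus A$ has a path to $A$, because $G_U$ is connected. An edge cannot jump over a shell of width $r$, so the path stays in $W$ until it first meets $A$. Hence $W$ induces a connected graph.

On a shortest path in this induced graph, the first, third, fifth, … vertices are pairwise non-adjacent. By (P) with $s=K+\frac32$, there are at most $(2K+4)^d$ of them. Therefore
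$$D_U(u,v)\le L:=2(2K+4)^d\qquad\text{for all }v\in W.\tag{2}$$

*Step 3: walk toward the target.* Let $w\in U$. If $w\in W$, then (2) applies. Otherwise, a shortest segment from $X_u$ to $X_w$ meets $\Sigma$, and the meeting point is within $r/2$ of some $u'\in A$. Then $D_U(u,u')\le L$ by (2), and
$$D_{\mathrm T}(X_{u'},X_w)\le D_{\mathrm T}(X_u,X_w)-t+r/2\le D_{\mathrm T}(X_u,X_w)-r.$$
Repeat from $u'$, using its own sphere. After at most $D_{\mathrm T}(X_u,X_w)/r$ such moves, $w$ lies in the set $W$ of the current vertex, and at most $L$ further edges reach it. This proves the lemma with $C=\max\{M^K,L\}$. ∎

### 4.6 Proof of Lemma 3: Connectivity forces $\mu\to0$

Let $I$ be the number of isolated vertices of $G_U$, so that $\mathbb E I=\mu$. The quantity $I^2$ counts ordered pairs of isolated vertices. By (P) with $s=2$, at most $5^dI$ of these pairs, including the diagonal ones, are within distance $2r$.

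Two vertices farther apart than $2r$ have disjoint $r$-balls. Given their locations, they are both isolated with probability $(1-2p)^{N-2}\le(1-p)^{2N-4}$. Hence, for large $n$,
$$\mathbb E I^2\le5^d\mu+\frac{\mu^2}{(1-p)^2}\le5^d\mu+2\mu^2.$$
By the Cauchy–Schwarz inequality,
$$\mathbb P(G_U\text{ is disconnected})\ge\mathbb P(I>0)\ge\frac{\mu^2}{\mathbb EI^2}\ge\frac{\mu}{5^d+2\mu}.$$
The left side tends to zero, so $\mu\to0$. ∎

## References

[1] G. Bet, K. Bogerd, R. M. Castro and R. van der Hofstad. Detecting a botnet in a network. *Mathematical Statistics and Learning*, doi:10.4171/msl/23. Theorem numbers refer to arXiv:2005.10650.

[2] L. Di Persio, G. Bet and Y. Outaleb. Local clustering tests and botnet localization in sparse random geometric networks. arXiv:2611.26487 (2026).

[3] J. Díaz, D. Mitsche, G. Perarnau and X. Pérez-Giménez. On the relation between graph distance and Euclidean distance in random geometric graphs. *Advances in Applied Probability* 48 (2016), 848–864.

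[4] R. B. Ellis, J. L. Martin and C. Yan. Random geometric graph diameter in the unit ball. *Algorithmica* 47 (2007), 421–438.

[5] T. Friedrich, T. Sauerwald and A. Stauffer. Diameter and broadcast time of random geometric graphs in arbitrary dimensions. *Algorithmica* 67 (2013), 65–88.

[6] T. E. Harris. A lower bound for the critical probability in a certain percolation process. *Proceedings of the Cambridge Philosophical Society* 56 (1960), 13–20.

[7] B. Karp and H. T. Kung. GPSR: greedy perimeter stateless routing for wireless networks. *Proceedings of MobiCom* (2000), 243–254.

[8] M. Penrose. *Random Geometric Graphs*. Oxford University Press, 2003.
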